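\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title[Quasi-conformal maps in the liminal case]{Quasi-conformal maps between Lie groups\\ of liminal parabolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quasi-conformal maps between geodesic Lie groups are known to be quasi-isometries outside the liminal parabolic case. We study that case without assuming nilpotency. We show that a geodesic Lie group carries a quasi-conformal map that is not a quasi-isometry if and only if it is quasi-conformally equivalent to its tangent cone and this Carnot group carries such a map. We then prove that quasi-conformal equivalence implies quasi-isometric equivalence if the polarization has rank at most three, or if its Levi form is injective or surjective, and more generally under a condition on the cohomology of the tangent cone. The implication for all geodesic Lie groups is reduced to Xie's conjecture on Carnot groups, but is not proved unconditionally.
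\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A \emph{geodesic Lie group} is a Lie group $G$ with a left-invariant geodesic distance that induces the manifold topology. Such a distance is defined by a norm on a bracket-generating subspace $\Delta\subset\fg$, the \emph{polarization}. A non-compact geodesic Lie group is \emph{liminal} (parabolic) if its degree of volume growth equals its Hausdorff dimension.

F\"assler, Le Donne, Nicolussi Golo, Ottazzi and Pansu \cite{FLNOP} proved that quasi-conformal maps between non-liminal geodesic Lie groups are quasi-isometries. In the liminal case they obtained the same conclusion when the fundamental group is infinite. They also showed that quasi-conformally equivalent \emph{nilpotent} groups are quasi-isometric, because a simply connected nilpotent liminal group is a Carnot group. They left the other liminal groups open, and singled out the product of the Riemannian Heisenberg group with the sub-Riemannian rototranslation group as an example. Subsequently, Pansu and Tripaldi \cite{PT} used conformal cohomology in degree two to show that certain pairs of liminal manifolds with cocompact isometry groups are not quasi-conformally equivalent.

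We consider arbitrary liminal groups. We show that a failure of the principle ``quasi-conformal maps are quasi-isometries'' always comes from a Carnot group. When the principle may fail, we look for a second, better map.

\subsection{Main results}
Quasi-conformality is understood in the metric sense, and all groups have dimension at least two. The \emph{tangent cone} of $G$ is the Carnot group with Lie algebra $\bigoplus_k\Delta^{[k]}/\Delta^{[k-1]}$, where $\Delta^{[k]}$ is spanned by the brackets of at most $k$ elements of $\Delta$.

\begin{thm}[see Section~\ref{sec:A}]\label{A}
For a geodesic Lie group $G$ with tangent cone $N$, the following are equivalent.
\begin{enumerate}
\item Some quasi-conformal map from $G$ onto a geodesic Lie group is not a quasi-isometry.
\item $G$ is quasi-conformally equivalent to $N$, and some quasi-conformal self-map of $N$ is not a quasi-isometry.
\end{enumerate}
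If they hold, then $G$ is simply connected and solvable, and its asymptotic cone is isomorphic to $N$.
\end{thm}

Let $\fn=V_1\oplus\dots\oplus V_s$ be the Lie algebra of $N$, and let $n=\dim N$. Let $S$ be the group of graded automorphisms of $\fn$ with determinant $1$. We call $V_1$ \emph{reducible} if it has an $S$-invariant subspace other than $0$ and $V_1$. The group $N$ is \emph{rigid}, in the sense of Ottazzi and Warhurst, if its smooth local contact maps form a finite-dimensional family. Combining Theorem~\ref{A} with results of Le Donne--Xie \cite{LX} and Kleiner--M\"uller--Xie \cite{KMX3} gives the following.

\begin{cor}[see Section~\ref{sec:BC}]\label{B}
Every quasi-conformal map from $G$ onto a geodesic Lie group is a quasi-isometry in each of these cases:
\begin{enumerate}
\item $G$ is not contractible;
\item $G$ has polynomial growth and its asymptotic cone is not isomorphic to $N$;
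\item $V_1$ is reducible;
\item $N$ is not rigid, and is neither abelian nor a real Heisenberg group.
\end{enumerate}
\end{cor}

Item (1) extends the theorem of \cite{FLNOP} on infinite fundamental groups. Item (3) settles their example: its tangent cone is $\R^3\times\mathbb H^1$, whose center meets $V_1$ in a non-zero proper subspace.

We turn to the existence of a quasi-isometry. A \emph{middle class} is a non-zero element of the Lie algebra cohomology $H^k(\fn)$, for some $0<k<n$.

\begin{thm}[see Section~\ref{sec:BC}]\label{C}
Let $G_1$ and $G_2$ be quasi-conformally equivalent geodesic Lie groups, and let $N$ be the tangent cone of $G_1$. Then $G_1$ and $G_2$ are quasi-isometric if any one of the following holds.
\begin{enumerate}
\item[(a)] $N$ has step at most two.
\item[(b)] $N$ is not rigid, or $V_1$ is reducible.
\item[(c)] Some middle class has a bounded $S$-orbit, or is fixed by a maximal compact subgroup of $S$.
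\item[(d)] Every quasi-conformal self-map of $N$ is a quasi-isometry.
\end{enumerate}
\end{thm}

Condition (c) is purely algebraic. It requires no knowledge of the quasi-conformal maps of $N$, and it leads to a criterion that can be read off the polarization.

\begin{thm}[see Section~\ref{sec:D}]\label{D}
Let $G_1$ be a geodesic Lie group with polarization $\Delta\subset\fg$. Suppose that $\dim\Delta\le3$, or that the Levi form
\[
\Lambda^2\Delta\to\fg/\Delta,\qquad X\wedge Y\mapsto[X,Y]+\Delta,
\]
is injective or surjective. Then every geodesic Lie group that is quasi-conformally equivalent to $G_1$ is quasi-isometric to $G_1$.
\end{thm}

In particular, this covers all Riemannian Lie groups and all contact Lie groups.

\subsection{Methods}
Suppose that a quasisymmetry distorts the size of unit balls by unbounded factors. Rescaling only the target then produces a quasisymmetry $F:G\to N$ onto a Carnot group. Theorem~\ref{A} follows from this and from a recurrence argument in the style of Gottschalk and Hedlund \cite{GH}.

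For Theorem~\ref{C}(c), we conjugate the left translations of $G$ by $F$. This gives a uniformly quasisymmetric group acting on $N$, as in the work of Sullivan and Tukia \cite{Tu}. At suitable large scales its elements are close to affine maps. The action of the Pansu differential on $H^*(\fn)$ is weakly continuous, and (c) supplies the convexity needed to exclude oscillation. A limit of translates of $F$ then turns out to be a quasi-isometry.

The weak continuity rests on the mollification of Kleiner, M\"uller and Xie \cite{KMX1,KMX2}. The passage from weak to strong convergence is an instance of Tartar's method of Young measures \cite{Ta}. Averaging an action on cohomology is also the idea behind the work of Shalom and Sauer on nilpotent groups \cite{Sh,Sa}.

\subsection{Open questions}
We do not prove that quasi-conformally equivalent geodesic Lie groups are \emph{always} quasi-isometric. Xie conjectured that quasi-conformal self-maps of Carnot groups other than $\R^n$ and the Heisenberg groups are bi-Lipschitz; see \cite{KMX3}. By (a) and (d), this conjecture implies the general statement. So would a negative answer to the following question.

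\begin{question}
Is there a rigid Carnot group of step at least three, with $V_1$ not reducible, for which (c) fails?
\end{question}

We know of no such group. Lemma~\ref{euler} gives some restrictions on it.

\section{Spaces and maps}

A homeomorphism $f$ is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if $d(x,y)\le t\,d(x,z)$ implies $d(f(x),f(y))\le\eta(t)\,d(f(x),f(z))$. Such maps are quasi-conformal. We put
\[
\rho_f(x):=\max\{d(f(x),f(y)):d(x,y)\le1\}.
\]
We write $L_g$ for left translation and $\mu$ for a Haar measure. On a Carnot group $N$, Haar measure is also written $|\cdot|$, the dilations are $\delta_t$, and $Q$ is the Hausdorff dimension. A \emph{Carnot distance} is the distance defined by a norm on $V_1$. A \emph{homothety} is a map $L_q\circ\delta_t$. An \emph{affine map} is a map $L_q\circ\Phi$, where $\Phi$ is a graded automorphism, called its linear part.

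Let $\Aut_+$ be the group of graded automorphisms of positive determinant. Each of its elements is uniquely a product $\delta_\lambda A$ with $A\in S$, and its determinant is $\lambda^Q$. The group $S$ is a real algebraic subgroup of $GL(V_1)$, so it has finitely many components. Its identity component is $S^0$ and its Lie algebra is $\fs$.

We now list the known results that we use.

\begin{fact}[{\cite[Sections 8 and 9.1]{FLNOP}}]\label{source}
A quasi-conformal map between geodesic Lie groups is quasisymmetric. If it is not a quasi-isometry, then both groups are liminal. A liminal group is unimodular, satisfies $\mu(B(x,r))\asymp r^Q$ for all $r>0$, and supports a $(1,1)$-Poincar\'e inequality at all scales. If it is also simply connected and nilpotent, then it is a Carnot group.
\end{fact}

\begin{fact}[\cite{Mi,LD,Pa83,Br}]\label{cones}
Let $G$ be a liminal group. In the pointed Gromov--Hausdorff sense, $(G,d/R)$ converges to the tangent cone as $R\to0$, and to a Carnot group $G_\infty$, the asymptotic cone, as $R\to\infty$. Both limits carry Carnot distances. The group $G$ is quasi-isometric to a simply connected nilpotent group $M$, and $G_\infty$ is the graded group associated with the lower central series of $M$.

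If $G$ is simply connected and solvable, we can take for $M$ its nilshadow. Then either $G=M$, or $\Aut(M)$ contains a non-trivial compact torus.
\end{fact}

\begin{fact}\label{qs}
Consider $\eta$-quasisymmetric homeomorphisms between unbounded proper geodesic spaces.
\begin{enumerate}
\item One can replace $\eta$ by $C\max\{t^a,t^{1/a}\}$, where $C$ and $a$ depend only on $\eta$ \cite[Chapter 11]{He}.
\item Let $f_j:(X_j,x_j)\to(Y_j,y_j)$ be such maps, with $\log\rho_{f_j}(x_j)$ bounded. Suppose that the pointed spaces converge to $X$ and $Y$. By the Arzel\`a--Ascoli argument, a subsequence converges to an $\eta$-quasisymmetric homeomorphism $X\to Y$, and the inverses converge too.
\item Let $X$ and $Y$ be liminal groups with the same Hausdorff dimension. There are $C,a>0$, depending only on $\eta$, $X$ and $Y$, such that every such map $f:X\to Y$ satisfies
\[
\frac{\mu(f(E))}{\mu(f(B))}\le C\Big(\frac{\mu(E)}{\mu(B)}\Big)^a
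\]
for all balls $B$ and Borel sets $E\subset B$ \cite[Theorem 7.11]{HK}.
\end{enumerate}
\end{fact}

We call a quasisymmetry $h$ between Carnot groups \emph{differentiable} at $p$ if the maps $z\mapsto\delta_{1/r}(h(p)^{-1}h(p\,\delta_rz))$ converge locally uniformly, as $r\to0$, to a graded isomorphism $Dh(p)$. The chain rule and the rule for inverses hold at points of differentiability. If $h:N\to N$ preserves orientation, then $Dh(p)\in\Aut_+$.

\begin{fact}[\cite{Pa89}]\label{pansu}
A quasisymmetry between Carnot groups is differentiable almost everywhere. In particular, the two groups are isomorphic. For a self-map $h$ one has $|h(E)|=\int_E|\det Dh|$.
\end{fact}

\begin{fact}\label{rigidity}
Let $N$ be a Carnot group and let $h:N\to N$ be a quasisymmetry.
\begin{enumerate}
\item If $0\ne U\subsetneq V_1$ is a subspace and $Dh(U)=U$ almost everywhere, then $h$ is bi-Lipschitz. (By \cite[Proposition 3.4]{Xi}, $h$ permutes the cosets of the subgroup generated by $U$, and \cite[Theorem 1.1 and Section 4.1]{LX} applies.)
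\item If $N$ is not rigid, and is neither abelian nor a real Heisenberg group, then $h$ is bi-Lipschitz \cite[Theorem 3.1]{KMX3}.
\item If $h$ is an isometry of a Carnot distance, then it is affine \cite{LO}.
\end{enumerate}
\end{fact}

\section{Reduction to Carnot groups}

\subsection{The size of images of unit balls}

\begin{lemma}\label{scale}
Let $f$ be an $\eta$-quasisymmetric homeomorphism between unbounded proper geodesic spaces. Then
\begin{equation}\label{log}
|\log\rho_f(x)-\log\rho_f(y)|\le C(\eta)\log(2+d(x,y)).
\end{equation}
Moreover, $f$ is a quasi-isometry if and only if $\log\rho_f$ is bounded.
\end{lemma}

\begin{proof}
Put $t=d(x,y)$. If $t\le1$, then $\rho_f(x)\le(1+\eta(2))\rho_f(y)$. If $t\ge1$, then
\begin{equation}\label{two}
\rho_f(x)\le\eta(1)\,d(f(x),f(y))\le\eta(1)\eta(t)\rho_f(y).
\end{equation}
So \eqref{log} follows from Fact~\ref{qs}(1).

Suppose that $\log\rho_f$ is bounded. Subdividing geodesics shows that $f$ is large-scale Lipschitz. By \eqref{two}, there is $c>0$ such that $d(f(x),f(y))\le c$ implies $d(x,y)<1$. Hence $f^{-1}$ is large-scale Lipschitz too.

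Conversely, let $f$ be a quasi-isometry. Then $\rho_f$ is bounded above. There is also $t\ge1$ such that $d(x,y)=t$ implies $d(f(x),f(y))\ge1$, and then \eqref{two} bounds $\rho_f$ from below.
\end{proof}

\subsection{A recurrence lemma}
We call $F:G\to N$ \emph{normalized} if $F(e)=e$ and $\rho_F(e)=1$. Every quasisymmetry $G\to N$ becomes normalized after composition with a unique homothety.

\begin{lemma}\label{baire}
Let $G$ be a liminal group and $N$ a Carnot group. Let $\mathcal F$ be a non-empty set of $\eta$-quasisymmetric homeomorphisms $G\to N$. Assume that $\mathcal F$ is stable under $F\mapsto\sigma\circ F\circ L_g$, for homotheties $\sigma$ and $g\in G$, and that it is closed among homeomorphisms under locally uniform convergence. If $F'\circ F^{-1}$ is a quasi-isometry for all $F,F'\in\mathcal F$, then every member of $\mathcal F$ is a quasi-isometry.
\end{lemma}

\begin{proof}
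It suffices to find one quasi-isometry in $\mathcal F$. The normalized members of $\mathcal F$ form a compact metrizable space, by Fact~\ref{qs}(2). The group $G$ acts continuously on this space from the right, $F\cdot g$ being the normalization of $F\circ L_g$. Writing $u_F=\log\rho_F$, we have
\[
u_{F\cdot g}(x)=u_F(gx)-u_F(g).
\]
Choose a minimal non-empty closed invariant subset $\Omega$. Fix $F_0\in\Omega$ and put $u=u_{F_0}$.

For $F\in\Omega$, the map $F\circ F_0^{-1}$ is a quasi-isometry. So there are constants with $\rho_F\le L\rho_{F_0}+C$ and $\rho_{F_0}\le L\rho_F+C$. Thus the positive parts $u_F^+$ and $u^+$ differ by a bounded function. By Baire's theorem, for some $m$ the closed set $\{F\in\Omega:\sup|u_F^+-u^+|\le m\}$ contains a non-empty open subset $O$ of $\Omega$.

By minimality, finitely many translates of $O$ cover $\Omega$. Hence there is $D$ such that every point of $G$ is within distance $D$ of $\Lambda:=\{g:F_0\cdot g\in O\}$. We have
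\begin{equation}\label{return}
|(u(gx)-u(g))^+-u^+(x)|\le m\qquad\forall g\in\Lambda,\ \forall x\in G.
\end{equation}
By \eqref{log}, there is $b$ such that $|u(x)-u(y)|\le b$ whenever $d(x,y)\le D$.

We claim that $u\le m+b+1$. Suppose that $u(x)>m+b+1$. Given $g\in\Lambda$, choose $g'\in\Lambda$ within distance $D$ of $gx$. Then \eqref{return} gives $u(g')\ge u(g)+1$, while $d(g,g')\le d(e,x)+D$. Iterating this step contradicts \eqref{log}, which proves the claim.

Now take $x=g^{-1}$ in \eqref{return}. Since $u(e)=0$, we get $-u(g)\le2m+b+1$ for $g\in\Lambda$. So $u$ is bounded, and $F_0$ is a quasi-isometry by Lemma~\ref{scale}.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}\label{sec:A}
Assume (2). Let $F:G\to N$ and $h:N\to N$ be quasi-conformal, with $h$ not a quasi-isometry. Then $F$ and $h\circ F$ cannot both be quasi-isometries, so (1) holds.

Assume (1), and let $f:G\to G'$ be such a map. By Fact~\ref{source}, $f$ is quasisymmetric and both groups are liminal. By Lemma~\ref{scale}, there are points $x_j$ such that $R_j:=\rho_f(x_j)$ tends to $0$ or to $\infty$. Apply Fact~\ref{qs}(2) to the maps
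\[
L_{f(x_j)}^{-1}\circ f\circ L_{x_j}:(G,d)\to(G',d/R_j).
\]
By Fact~\ref{cones}, we obtain a quasisymmetry $F$ from $G$ onto a Carnot group $N'$.

Next, regard $F$ as a map on $(G,d/R)$, normalize it, and let $R\to0$ or $R\to\infty$. This gives quasisymmetries $N\to N'$ and $G_\infty\to N'$. By Fact~\ref{pansu}, $N\cong N'\cong G_\infty$, and we may take $N'=N$.

Suppose that every quasi-conformal self-map of $N$ were a quasi-isometry. Apply Lemma~\ref{baire} to the set of all $\eta$-quasisymmetric homeomorphisms $G\to N$, for a suitable $\eta$, and likewise for $G'$. Then $F$ and $F\circ f^{-1}$ are quasi-isometries, and hence so is $f$. This contradiction proves (2).

Finally, $G$ is homeomorphic to $N$. So it is contractible and has no non-trivial compact subgroup. A connected Lie group of polynomial growth has compact Levi factors, and therefore $G$ is solvable. \qed

\section{Oscillation of differentials}

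In this section $N$ is a Carnot group. We say that $h_j\to h$ is a \emph{convergent sequence} if $h_j$ and $h$ are orientation-preserving $\eta$-quasisymmetric self-homeomorphisms of $N$, for a single $\eta$, and the convergence is locally uniform.

A graded automorphism $A$ acts on $H^*(\fn)$ by pull-back, written $A^*$. A form or a class has \emph{weight} $w$ if $\delta_t^*$ multiplies it by $t^w$. The subspaces $H^k_w$ of classes of degree $k$ and weight $w$ are invariant. If $0<k<n$ and $H^k_w\ne0$, then $0<w<Q$. The wedge product is a perfect pairing between $H^k_w$ and $H^{n-k}_{Q-w}$.

For a convergent sequence, $Dh_j$ is almost everywhere $\eta$-quasisymmetric. So it is a dilation times an element of a fixed compact subset of $S$, and
\[
\|Dh_j^*\|\le C(1+\det Dh_j).
\]
By Fact~\ref{qs}(3), the functions $Dh_j^*$ are uniformly integrable on each ball.

\subsection{Weak continuity}
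The following is a variant of the approximation theorem of \cite{KMX1,KMX2}. We include the proof because we need uniformity in $j$.

\begin{proposition}\label{weak}
If $h_j\to h$ is a convergent sequence and $B$ is a ball, then $\int_BDh_j^*\to\int_BDh^*$ in $\operatorname{End}(H^*(\fn))$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be closed left-invariant forms, of degrees $k$ and $n-k$ and of weights $w$ and $Q-w$. Let $\varphi\in C_c^\infty(N)$. By duality and uniform integrability, it suffices to show that
\[
I(h):=\int\varphi\,(Dh^*\alpha)\wedge\beta
\]
is the limit of $I(h_j)$.

\emph{Mollification.} Fix a smooth probability density $\kappa$, compactly supported in $B(e,1)$ and invariant under inversion. Let $\hat h(x,r)=\hat h_r(x)$ be the unique point $c\in N$ with
\[
\int\log\big(c^{-1}h(x\,\delta_rz)\big)\,\kappa(z)\,dz=0 .
\]
By \cite[Theorem 1.1]{KMX2}, this center of mass exists, and $\log c$ is a polynomial in finitely many moments of the measure involved. So $\hat h$ is smooth on $N\times(0,\infty)$, and it depends continuously on $h$, from $C^0_{\rm loc}$ to $C^1_{\rm loc}$. Its first derivatives at $(e,1)$ are bounded by a fixed constant when $h(\bar B(e,1))\subset\bar B(e,1)$. The construction commutes with homotheties in the source and in the target, and $\hat\Phi_r=\Phi$ for graded automorphisms $\Phi$.

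Put $\ell(x,r)=r^{-1}\max\{d(h(x),h(y)):d(x,y)\le r\}$. By quasisymmetry,
\begin{equation}\label{ell}
\ell(x,r)^w\le1+\ell(x,r)^Q\le1+Cr^{-Q}\int_{B(x,r)}\det Dh .
\end{equation}
Write $\hat h^*\alpha=\hat h_r^*\alpha+dr\wedge\gamma_r$. Compare $h$ with the map $z\mapsto\delta_{1/(r\ell)}(h(x)^{-1}h(x\delta_rz))$, where $\ell=\ell(x,r)$, which sends $\bar B(e,1)$ into itself. In a left-invariant coframe, the components of weight $v$ then satisfy
\begin{equation}\label{comp}
|(\hat h_r^*\alpha)_v(x)|\le Cr^{w-v}\ell(x,r)^w,\qquad
|(\gamma_r)_v(x)|\le Cr^{w-v-1}\ell(x,r)^w .
\end{equation}

\emph{The limit $r\to0$.} Set $I_r(h)=\int\varphi\,\hat h_r^*\alpha\wedge\beta$. Only the component of weight $w$ of $\hat h_r^*\alpha$ contributes. At a point of differentiability, rescaling shows that this component tends to $Dh(x)^*\alpha$. By \eqref{ell} and \eqref{comp}, it is dominated by functions that converge in $L^1_{\rm loc}$. Hence $I_r(h)\to I(h)$.

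\emph{The rate.} Since $\alpha$ is closed, $\partial_r\hat h_r^*\alpha=d\gamma_r$. Since $\beta$ is closed,
\[
\frac{d}{dr}I_r(h)=\pm\int\gamma_r\wedge d\varphi\wedge\beta .
\]
All components of $d\varphi\wedge\beta$ have weight at least $Q-w+1$. So only the components of $\gamma_r$ with $v\le w-1$ contribute. For $r\le1$, estimates \eqref{ell} and \eqref{comp} give
\[
|I_r(h)-I(h)|\le Cr\,(1+|h(B')|),
\]
where $B'$ is a ball containing the $1$-neighborhood of the support of $\varphi$. The same bound holds for each $h_j$, with the same $C$. As $I_r(h_j)\to I_r(h)$ for fixed $r$, the proof is complete.
\end{proof}

\subsection{Balanced measures}

\begin{definition}\label{gauge}
A probability measure $\nu$ on $\Aut_+$ is \emph{balanced} if $A\mapsto A^*$ is $\nu$-integrable and $\int A^*\,d\nu(A)=\Id$ on $H^*(\fn)$. A \emph{gauge} for $N$ is a function $\theta$ on $\Aut_+$ that vanishes almost everywhere for every balanced measure, and that is of one of two types:
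\begin{enumerate}
\item[(I)] $\theta(A)=|\log\det A|$;
\item[(II)] $\theta(A)=0$ if $AU=U$ and $\theta(A)=1$ otherwise, where $0\ne U\subsetneq V_1$ is an $S^0$-invariant subspace.
\end{enumerate}
\end{definition}

In both cases $\theta$ is continuous, $\theta(AB)\le\theta(A)+\theta(B)$, and $\theta(A^{-1})=\theta(A)$.

\begin{lemma}\label{young}
Let $\theta$ be a gauge and let $h_j\to h$ be a convergent sequence.
\begin{enumerate}
\item If $h$ is affine and its linear part $\Phi$ satisfies $\theta(\Phi)=0$, then $\theta(Dh_j)\to0$ locally in measure.
\item If $\theta(Dh_j)\to0$ locally in measure, then $\theta(Dh)=0$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu_j$ be the distribution of $\Phi^{-1}Dh_j$ on a ball $B$, with respect to normalized Haar measure. The integrals $\int_B\det Dh_j$ are bounded. By Fact~\ref{qs}(3) applied to $h_j^{-1}$, the measure of $B\cap\{\det Dh_j<\epsilon\}$ tends to $0$ with $\epsilon$, uniformly in $j$. So the sequence $\nu_j$ is tight. By Proposition~\ref{weak} and uniform integrability, all its limits are balanced. Hence $\theta(\Phi^{-1}Dh_j)\to0$ in measure on $B$, and subadditivity gives the claim.

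(2) We use uniform integrability again. In type (I), $\det Dh_j\to1$ in $L^1_{\rm loc}$. In type (II), $\xi(Dh_jX)\to0$ in $L^1_{\rm loc}$ for every $X\in U$ and every $\xi\in V_1^*=H^1(\fn)$ that vanishes on $U$. Now apply Proposition~\ref{weak} in degree $n$ or in degree $1$, respectively.
\end{proof}

\begin{proposition}\label{algebra}
If condition (c) of Theorem~\ref{C} holds, then $N$ has a gauge.
\end{proposition}

\begin{proof}
If $V_1$ is reducible, an $S$-invariant subspace gives a gauge of type (II). So assume that it is not. Taking a homogeneous component, we may suppose that the middle class $v$ in (c) has a weight $w$, with $0<w<Q$. Let $W$ be the span of its orbit, and put $\lambda(A)=(\det A)^{1/Q}$.

In degree $n$, a balanced measure $\nu$ satisfies $\int\lambda^Q\,d\nu=1$. By strict concavity of $t\mapsto t^{w/Q}$,
\begin{equation}\label{jensen}
\int\lambda^w\,d\nu\ge1\quad\Longrightarrow\quad\lambda=1\ \ \nu\text{-almost everywhere}.
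\end{equation}

\emph{Case 1: the $S$-orbit of $v$ is bounded.} Then $W$ has an $S$-invariant norm. For balanced $\nu$ we get $\|v\|\le\int\|A^*v\|\,d\nu=\|v\|\int\lambda^w\,d\nu$. By \eqref{jensen}, there is a gauge of type (I).

\emph{Case 2: $v$ is fixed by a maximal compact subgroup $K$.} The algebraic group $S$ acts irreducibly on $V_1$. By Mostow's theorem \cite{Mo}, it is stable under transposition for some inner product on $V_1$, and $\fs$ is reductive. Maximal compact subgroups are conjugate, so we may assume that $K=S\cap O(V_1)$. By the polar decomposition, every element of $S$ has the form $kq^2$, with $k\in K$ and $q=q^T\in S$.

The space $H^*(\fn)$ is a subquotient of a sum of tensor powers of $V_1^*$. So it has an inner product for which $(A^T)^*$ is the adjoint of $A^*$. For $A,B\in S$, write $AB^T=kq^2$. Then
\[
\langle A^*v,B^*v\rangle=\langle(kq^2)^*v,v\rangle=\|q^*v\|^2>0 .
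\]
Thus the closed convex cone $\mathcal C$ generated by the orbit of $v$ contains no line. It is $\Aut_+$-invariant, and its extreme rays span $W$.

Let $P\subset\Aut_+$ be the subgroup that fixes every extreme ray. It is closed and normal, and it contains the dilations. It is semialgebraic: it consists of the elements that preserve every extreme line and have positive eigenvalues on $W$. So $P\cap S$ has finitely many components.

Let $\nu$ be balanced, and let $a$ span an extreme ray. For a Borel set $E$, the integrals of $A^*a$ over $E$ and over its complement lie in $\mathcal C$ and add up to $a$. So both are multiples of $a$. It follows that $A^*a\in\R_{>0}\,a$ for $\nu$-almost every $A$. Letting $a$ run through a countable dense set of extreme vectors, we get $\nu(P)=1$.

Fix such an $a$, and define a positive character $\chi$ of $P$ by $A^*a=\chi(A)a$. Then $\int\chi\,d\nu=1$ for every balanced $\nu$. If $\chi$ is trivial on $P\cap S$, then $\chi=\lambda^w$, and \eqref{jensen} gives a gauge of type (I).

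Otherwise $d\chi$ is non-zero on the Lie algebra of $P\cap S$, which is an ideal of the reductive algebra $\fs$. So this ideal contains an element $X$ of the center of $\fs$ with $d\chi(X)\ne0$. The $P$-conjugates of $X$ form a finite set. Averaging them, we may assume that $X$ commutes with $P$ as well as with $S^0$.

Let $U\subset V_1$ be the real subspace that corresponds to the eigenvalues of $X$ with maximal real part. It is invariant under $P$ and $S^0$. Suppose that $U=V_1$, so that all eigenvalues on $V_1$ have the same real part $c$. The trace of $X$ on $\fn$ is then $cQ$, so $c=0$. Hence all eigenvalues of $X$ on $H^*(\fn)$ are purely imaginary. This is impossible, because $d\chi(X)$ is a non-zero real eigenvalue. So $U\ne V_1$, and $U$ defines a gauge of type (II).
\end{proof}

\section{From a quasisymmetry to a quasi-isometry}

\begin{theorem}\label{improve}
Let $G$ be a liminal group that is quasisymmetrically equivalent to a Carnot group $N$. If $N$ has a gauge, then $G$ is quasi-isometric to $N$.
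\end{theorem}

\begin{proof}
Fix a gauge $\theta$ and an $\eta$-quasisymmetric homeomorphism $F:G\to N$. As in Section~\ref{sec:A}, the tangent cone of $G$ is isomorphic to $N$. So $G$ has Hausdorff dimension $Q$.

\emph{Step 1: choice of scales.} We claim that there are $R_j\to\infty$ and $\eta$-quasisymmetric homeomorphisms $F_j:G\to N$, with $F_j(e)=e$, such that the distances
\[
d_j(p,q):=R_j^{-1}\,d(F_j^{-1}(p),F_j^{-1}(q))
\]
converge locally uniformly to a Carnot distance $d_0$ on $N$.

Let $\mathcal D$ be the set of distances on $N$ that are locally uniform limits of such $d_j$, where each $F_j$ is a homothety composed with $F$, and $R_j\to\infty$. The set $\mathcal D$ is stable under multiplication by positive constants and under pull-back by homotheties. By a diagonal argument, it contains every distance that is a locally uniform limit of its members.

Apply Facts~\ref{cones} and~\ref{qs}(2) to the maps $F^{-1}\circ\delta_j$. They show that $\mathcal D$ contains the pull-back of the Carnot distance of $G_\infty$ under a quasisymmetry $\psi:N\to G_\infty$. Blowing up at a point $p$ where $\psi$ is differentiable, we find that $\mathcal D$ contains the pull-back under $D\psi(p)$. This is a Carnot distance $d_0$. Precomposing $F_j$ with a left translation does not change $d_j$, so we can arrange that $F_j(e)=e$. The claim follows.

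Put $B_j=B(e,R_j)$ and $2B_j=B(e,2R_j)$. The maps $F_j^{-1}:N\to(G,d/R_j)$ are uniformly quasisymmetric, and $d_j\to d_0$. Hence there are a ball $B_0\subset N$ and a constant $C$ with
\begin{equation}\label{balls}
F_j(2B_j)\subset B_0,\qquad F_j^{-1}(B_0)\subset B(e,CR_j).
\end{equation}
Similarly, the $d_j$-balls of any fixed radius centered at $e$ are uniformly bounded in $N$.

\emph{Step 2: the conjugated translations.} Put $h_{j,g}=F_j\circ L_g\circ F_j^{-1}$. These maps are uniformly quasisymmetric, and $h_{j,g}$ is an isometry of $d_j$. They preserve orientation because $G$ is connected.

Let $g_j\in2B_j$. By Step 1 and Fact~\ref{qs}(2), every subsequence of $h_{j,g_j}$ has a further subsequence that converges to an element of
\[
\mathcal I:=\{\text{orientation-preserving isometries $h$ of $d_0$ with }d_0(e,h(e))\le2\}.
\]
The set $\mathcal I$ is compact. By Fact~\ref{rigidity}(3), it consists of affine maps, and their linear parts lie in a compact subgroup of $S$.

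Split $\mathcal I$ into two disjoint compact sets, according to whether or not the linear part lies in $S^0$. Take disjoint open neighborhoods of these sets in the space of continuous maps $N\to N$. For large $j$, the set $\{h_{j,g}:g\in2B_j\}$ lies in the union of the two neighborhoods. It is connected and contains the identity, so it lies in the first one. Thus all the limits above have linear part in $S^0$, where $\theta$ vanishes.

From now on, set $\theta(Dh(p))=\infty$ if $h$ is not differentiable at $p$. Lemma~\ref{young}(1) shows that, for every $\epsilon>0$,
\begin{equation}\label{uniform}
\sup_{g\in2B_j}\big|\{p\in B_0:\theta(Dh_{j,g}(p))>\epsilon\}\big|\longrightarrow0 .
\end{equation}

\emph{Step 3: a large set of good points.} For $x,y\in G$, define
\[
\theta_j(x,y):=\theta\big(Dh_{j,yx^{-1}}(F_j(x))\big).
\]
This is a Borel function. Since $h_{j,yx^{-1}}$ sends $F_j(x)$ to $F_j(y)$, the chain rule gives
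\begin{equation}\label{triangle}
\theta_j(x,y)\le\theta_j(z,x)+\theta_j(z,y).
\end{equation}
Combine \eqref{balls} and \eqref{uniform} with Fact~\ref{qs}(3) for $F_j^{-1}$. We obtain $\epsilon_j\to0$ such that
\[
\sup_{g\in2B_j}\mu\{x\in B_j:\theta_j(x,gx)>\epsilon_j\}=o(R_j^Q).
\]
If $x,y\in B_j$, then $yx^{-1}\in2B_j$. Integrating in $g$ and using unimodularity, we get
\[
(\mu\times\mu)\{(x,y)\in B_j\times B_j:\theta_j(x,y)>\epsilon_j\}=o(R_j^{2Q}).
\]
So there are points $z_j$ such that the sets $E_j:=\{y\in B_j:\theta_j(z_j,y)\le\epsilon_j\}$ satisfy $\mu(B_j\setminus E_j)=o(R_j^Q)$. By \eqref{triangle},
\begin{equation}\label{good}
\theta_j(x,y)\le2\epsilon_j\qquad\forall x,y\in E_j .
\end{equation}
Apply the weak-type maximal inequality to the indicator function of $B_j\setminus E_j$. It yields points $x_j\in B(e,R_j/2)$ such that
\begin{equation}\label{dense}
\mu(B(x_j,r)\setminus E_j)\to0\qquad\text{for every fixed }r>0 .
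\end{equation}

\emph{Step 4: a limit at unit scale.} Let $\tilde F_j$ be the normalization of $F_j\circ L_{x_j}$. After passing to a subsequence, $\tilde F_j$ converges to an $\eta$-quasisymmetric homeomorphism $\tilde F:G\to N$. Fix $g\in G$. Then
\[
\tilde h_{j,g}:=\tilde F_j\circ L_g\circ\tilde F_j^{-1}\longrightarrow\tilde h_g:=\tilde F\circ L_g\circ\tilde F^{-1}
\]
is a convergent sequence. Dilations commute with graded automorphisms, so
\[
\theta\big(D\tilde h_{j,g}(\tilde F_j(x))\big)=\theta_j(x_jx,x_jgx).
\]
By \eqref{good} and \eqref{dense}, the right-hand side tends to $0$ locally in measure, as a function of $x$. By Fact~\ref{qs}(3) for $\tilde F_j$, also $\theta(D\tilde h_{j,g})\to0$ locally in measure on $N$. Lemma~\ref{young}(2) now gives
\[
\theta(D\tilde h_g)=0\quad\text{almost everywhere, for every }g\in G .
\]

\emph{Step 5: $\tilde F$ is a quasi-isometry.} In type (I), every $\tilde h_g$ preserves Haar measure. So $|\tilde F(B(x,1))|$ does not depend on $x$. By quasisymmetry, this quantity is comparable to $\rho_{\tilde F}(x)^Q$. Hence Lemma~\ref{scale} applies.

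In type (II), let $\mathcal F$ be the closure, among homeomorphisms, of the set of maps $\sigma\circ\tilde F\circ L_g$ with $\sigma$ a homothety and $g\in G$. For $F'\in\mathcal F$, the map $F'\circ\tilde F^{-1}$ is a limit of maps $\sigma\circ\tilde h_g$, whose differentials preserve $U$ almost everywhere. By Lemma~\ref{young}(2), its differential preserves $U$ almost everywhere too. By Fact~\ref{rigidity}(1), it is bi-Lipschitz. Hence $F''\circ(F')^{-1}$ is bi-Lipschitz for all $F',F''\in\mathcal F$, and Lemma~\ref{baire} applies.
\end{proof}

\section{Geodesic Lie groups}

\subsection{Proofs of Corollary~\ref{B} and Theorem~\ref{C}}\label{sec:BC}

\begin{proof}[Proof of Corollary~\ref{B}]
Cases (1) and (2) follow from the last sentence of Theorem~\ref{A}. In cases (3) and (4), it suffices by Theorem~\ref{A} to show that every quasisymmetry $h$ of $N$ is bi-Lipschitz. In case (4), this is Fact~\ref{rigidity}(2). In case (3), composing $h$ with a graded automorphism, we may assume that it preserves orientation. Then $Dh\in\Aut_+$ almost everywhere, and Fact~\ref{rigidity}(1) applies.
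\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $f:G_1\to G_2$ be quasi-conformal. We may assume that $f$ is not a quasi-isometry. By Theorem~\ref{A}, this rules out (d).

By Fact~\ref{source} and Theorem~\ref{A}, both groups are liminal, simply connected, solvable and quasisymmetrically equivalent to $N$. By Theorem~\ref{A} and Fact~\ref{pansu}, the asymptotic cones of both are isomorphic to $N$. We show that each $G_i$ is quasi-isometric to $N$.

By Fact~\ref{cones}, $G_i$ is quasi-isometric to a simply connected nilpotent group $M_i$ whose associated graded group is $N$. In case (a), $M_i$ has step at most two, so it is isomorphic to $N$. Any two left-invariant geodesic distances on $N$ are quasi-isometric, and we are done.

In case (b), Corollary~\ref{B} forces $N$ to be abelian or a real Heisenberg group, so we are in case (a). In case (c), apply Proposition~\ref{algebra} and Theorem~\ref{improve}.
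\end{proof}

\subsection{Finding middle classes}\label{sec:D}
Invariant classes can be detected with the weighted Euler characteristic, a device that Deninger and Singhof \cite{DS} used to estimate Betti numbers.

\begin{lemma}\label{euler}
Condition (c) of Theorem~\ref{C} holds in each of these cases.
\begin{enumerate}
\item Every element of a maximal compact subgroup of $S$ fixes a subspace of $\fn$ of dimension at least two.
\item $\fs$ is semisimple, and the zero weight space of $\fs\otimes\C$ in $\fn\otimes\C$ has dimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a compact group of graded automorphisms of $\fn\otimes\C$ with determinant $1$. Assume that each of its elements fixes a subspace of dimension at least two. The differential of $\Lambda^*\fn^*$ preserves weights, so for $\gamma\in\Gamma$,
\[
\sum_{k,w}(-1)^kt^w\operatorname{tr}\big(\gamma^*\,|\,H^k_w\otimes\C\big)=\det(1-\delta_t\gamma).
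\]
The right-hand side is a polynomial in $t$ divisible by $(1-t)^2$, and so is its average over $\Gamma$. If $\Gamma$ fixed no non-zero class of degree $0<k<n$, the average of the left-hand side would be $1+(-1)^nt^Q$. This polynomial has no multiple root. So $\Gamma$ fixes such a class.

In case (1), take for $\Gamma$ the maximal compact subgroup. In case (2), take the compact connected group whose Lie algebra is a compact form of $\fs\otimes\C$. Each of its elements is conjugate into a maximal torus, so the assumption holds. Passing to a real or imaginary part, we obtain a middle class fixed by $S^0$. Its $S$-orbit is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $N$ be the tangent cone of $G_1$, and put $r=\dim\Delta=\dim V_1$. The image of the Levi form is $V_2$, and the Levi form is the bracket $\Lambda^2V_1\to V_2$. It is onto $\fg/\Delta$ exactly when $N$ has step at most two. By Theorem~\ref{C}(a) and (b), we may assume that the step is at least three and that $V_1$ is not reducible.

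\emph{The case $r\ge4$.} By hypothesis, $V_2\cong\Lambda^2V_1$. Let $k$ belong to a compact subgroup of $S$. Then $k$ is orthogonal on $V_1$ for some inner product. Say that it has $p$ eigenvalues equal to $1$, $m$ eigenvalues equal to $-1$, and $a$ pairs of non-real eigenvalues. Its fixed space in $V_1\oplus\Lambda^2V_1$ has dimension at least
\[
p+a+\binom m2\ge\frac{r-1}{2}>1 .
\]
So Lemma~\ref{euler}(1) and Theorem~\ref{C}(c) apply.

\emph{The case $r\le3$.} Let $f:G_1\to G_2$ be quasi-conformal and not a quasi-isometry. Let $G$ be either of the two groups. As in the proof of Theorem~\ref{C}, $G$ is liminal, simply connected and solvable, and its nilshadow $M$ has graded group $N$. It suffices to show that $M\cong N$ or that (c) holds.

If $G$ is nilpotent, then it is a Carnot group by Fact~\ref{source}, and $M=G\cong N$. Otherwise, by Fact~\ref{cones}, a non-trivial compact torus acts faithfully on $M$. An automorphism that is trivial on $M/[M,M]$ is unipotent, so the torus acts faithfully on $V_1$. Thus $S$ contains a circle.

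Suppose that $r=2$. The reductive algebra $\fs$ contains a rotation and no non-zero scalar. So $S^0$ is $SO(2)$ or $SL_2(\R)$. In the first case $S$ is compact, and (c) holds with any non-zero class in $H^1(\fn)$. Consider the second case. If the step is at least four, then both $V_2$ and $V_4$ contain the zero weight, and Lemma~\ref{euler}(2) applies. If the step is three, then $N$ is free nilpotent, because the third layer of the free Lie algebra on $V_1$ is irreducible. The group $M$ has the same step, the same number of generators and the same dimension as $N$, so $M\cong N$.

Suppose that $r=3$. The subgroup $S^0$ is normal in $S$, so $V_1$ is a sum of irreducible $S^0$-modules of equal dimension. They are not lines, because $S^0$ contains a circle. Hence $V_1$ is $S^0$-irreducible, and absolutely so since its dimension is odd. Therefore $\fs\otimes\C$ is $\mathfrak{so}_3(\C)$ or $\mathfrak{sl}_3(\C)$. In the first case, both $V_1$ and $V_2$ contain the zero weight. In the second, $V_3$ is a non-zero quotient of the third layer of the free Lie algebra on $V_1$. This layer is the adjoint representation, which is irreducible and has a two-dimensional zero weight space. In both cases Lemma~\ref{euler}(2) applies.
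\end{proof}

\end{document}
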